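\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the small value probabilities\\
for supercritical branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cW$ be the limit of the normalized population size in a supercritical
Galton--Watson process with immigration. Chu, Li and Ren determined the decay
of $\P(\cW\le\eps)$ as $\eps\to0^+$ in four cases, which depend on the
offspring and immigration laws. We derive all four from one pair of elementary
inequalities. The proof uses no Tauberian theorem and no earlier tail estimate,
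and Dubuc's theorem for the process without immigration follows as a special
case.

\medskip\noindent
\emph{Keywords:} Galton--Watson process; immigration; Laplace transform;
small value probability
\end{abstract}

\section{Introduction and main results}

The small value problem for a nonnegative random variable $V$ asks how fast
$\P(V\le\eps)$ decreases as $\eps\to0^+$. It has been studied most for norms of
Gaussian processes, for which we refer to \cite{LS01}. Limits of branching
processes form another basic family of examples. The purpose of this note is to
give a short and self-contained proof of the theorem of Chu, Li and Ren
\cite{CLR14} on processes with immigration, stated as Theorem~\ref{main} below.

We begin without immigration. Let $(Z_n,n\ge0)$ be a Galton--Watson process
started from one individual. Its offspring variable $X$ has law $(p_k)$,
generating function $f$ and mean $m\in(1,\infty)$, and we always assume that $X$
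is not constant. The extinction probability $\rho$ is the unique fixed point of
$f$ in $[0,1)$, and $\rho=0$ exactly when $p_0=0$; see \cite[Chapter~I]{AN72}.
If $\E(X\log^+X)<\infty$, the Kesten--Stigum theorem \cite{KS66} states that
\begin{equation}\label{KS}
 m^{-n}Z_n\to W\quad\text{a.s.},\qquad \E W=1 .
\end{equation}
We write $g_1\sim g_2$ if $g_1/g_2\to1$, and $g_1\asymp g_2$ if $g_1/g_2$
eventually lies between two positive constants. When $p_0=p_1=0$, we put
\[
 \gamma=\min\{k:p_k>0\},\qquad \beta=\log\gamma/\log m .
\]
Then $2\le\gamma<m$, because $X$ is not constant, and so $0<\beta<1$.

\begin{theorem}[Dubuc \cite{D71a,D71b}; see also \cite{B88}]\label{dubuc}
Let $p_0=0$ and $\E(X\log^+X)<\infty$. As $\eps\to0^+$:
\begin{itemize}
\item[\rm(a)] $\P(W\le\eps)\asymp\eps^{|\log p_1|/\log m}$ when $p_1>0$;
\item[\rm(b)] $-\log\P(W\le\eps)\asymp\eps^{-\beta/(1-\beta)}$ when $p_1=0$.
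\end{itemize}
\end{theorem}

Finer asymptotics, involving periodic factors, are due to Biggins and Bingham
\cite{BB93} and to Fleischmann and Wachtel \cite{FW09}. M\"orters and Ortgiese
\cite{MO08} found a probabilistic proof of Theorem~\ref{dubuc}, based on the
cheapest way for the tree to stay small.

Now let $Y_0,Y_1,\ldots$ be independent copies of an immigration variable $Y$
with law $(q_k)$ and generating function $h$. The process with immigration is
\[
 \cZ_0=Y_0,\qquad \cZ_{n+1}=\sum_{i=1}^{\cZ_n}X_i^n+Y_{n+1},\qquad n\ge0,
\]
where the $X_i^n$ are copies of $X$, independent of each other and of the
$Y_n$. Seneta \cite{S70} showed that under the conditions
\begin{equation}\label{moments}
 \E(X\log^+X)<\infty,\qquad \E\log^+Y<\infty,
\end{equation}
there is a finite random variable $\cW$ with
\begin{equation}\label{Sen}
 m^{-n}\cZ_n\to\cW\quad\text{a.s.}
\end{equation}

\begin{theorem}[Chu, Li and Ren \cite{CLR14}]\label{main}
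Under \eqref{moments}, the following relations hold as $\eps\to0^+$.
\begin{itemize}
\item[\rm(a)] For $p_0=0$ and $0<q_0<1$,
\[ \P(\cW\le\eps)\asymp\eps^{|\log q_0|/\log m}. \]
\item[\rm(b)] For $p_0=q_0=0$ and $p_1>0$, with $K=\min\{k:q_k>0\}$,
\[ \log\P(\cW\le\eps)\sim-\frac{K|\log p_1|}{2(\log m)^2}\,|\log\eps|^2. \]
\item[\rm(c)] For $p_0=q_0=p_1=0$,
\[ -\log\P(\cW\le\eps)\asymp\eps^{-\beta/(1-\beta)}. \]
\item[\rm(d)] For $p_0>0$,
\[ \P(\cW\le\eps)\asymp\eps^{|\log h(\rho)|/\log m}. \]
\end{itemize}
\end{theorem}

The proof in \cite{CLR14} takes Theorem~\ref{dubuc} as its starting point. It
also uses two Tauberian equivalences, a truncation of the immigration sequence,
a different event for the lower bound in each case, and the Harris--Sevastyanov
transformation for (d). Later work gives sharper results in particular cases by
complex inversion. Sidorova \cite{Si18} found the exact asymptotics of the
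probability in case (b). Kutsenko \cite{Ku25} obtained a series for the density
when $p_0=0$ and $p_1q_0>0$, for a process started from one individual and under
analyticity assumptions on $f$ and $h$.

Our proof needs none of these tools. Apart from the basic properties of $\rho$,
it quotes only \eqref{KS} and \eqref{Sen}. Section~\ref{approach} sets up the
argument. Sections~\ref{lower} and~\ref{upper} each prove one inequality, valid
in all four cases, and Section~\ref{rates} reads off the rates.

\section{Our approach}\label{approach}

We work with the Laplace transforms
\[
 \varphi(\lambda)=\E e^{-\lambda W},\qquad
 \Phi(\lambda)=\E e^{-\lambda\cW},\qquad\lambda>0 .
\]
The idea is that the decrement of $\log\Phi$ between $m^{n-1}$ and $m^n$,
divided by $m^n$, gives the level $\eps$ at which $\P(\cW\le\eps)$ can be
compared with $\Phi(m^n)$. This choice of level lets one argument cover every
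case.

If $q_0=1$, which only (d) allows, then $\cW=0$ and $h(\rho)=1$, and the claim
is trivial. From now on $q_0<1$, so that $0<h(s)<1$ for $0<s<1$.

Splitting the population according to its ancestors in generation $1$, and
separating the descendants of the $Y_0$ initial immigrants from all the others,
we get, respectively,
\[
 \E s^{Z_n}=f\bigl(\E s^{Z_{n-1}}\bigr),\qquad
 \E s^{\cZ_n}=h\bigl(\E s^{Z_n}\bigr)\,\E s^{\cZ_{n-1}},\qquad n\ge1 .
\]
Take $s=\exp(-\lambda m^{-n})$ and let $n\to\infty$. Bounded convergence gives
\begin{equation}\label{FE}
 \varphi(\lambda)=f\bigl(\varphi(\lambda/m)\bigr),\qquad
 \Phi(\lambda)=h\bigl(\varphi(\lambda)\bigr)\,\Phi(\lambda/m).
\end{equation}
These equations are classical; see \cite{AN72} for the first, and
\cite{Si18,Ku25} for their use in the presence of immigration. For $n\ge0$
define
\[
 s_n=\varphi(m^n),\qquad u_n=-\log h(s_n),\qquad
 U_n=\sum_{i=1}^nu_i,\qquad \eps_n=u_nm^{-n}.
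\]
Then \eqref{FE} becomes
\begin{equation}\label{rec}
 s_n=f(s_{n-1}),\qquad
 \Phi(m^n)=e^{-u_n}\Phi(m^{n-1})=\Phi(1)e^{-U_n},\qquad n\ge1 .
\end{equation}

We have $W=0$ on extinction, and $\P(0<W<\infty)>0$ by \eqref{KS}. Hence
$\varphi$ is strictly decreasing with values in $(\rho,1)$. It follows that
$0<u_0\le u_1\le\cdots<\infty$ and that
$\theta=(s_1-\rho)/(s_0-\rho)$ lies in $(0,1)$. On $[\rho,s_0]$ the convex
function $f$ lies below its chord, that is, $f(s)-\rho\le\theta(s-\rho)$.
Therefore
\begin{equation}\label{geom}
 0<s_n-\rho\le\theta^n,\qquad n\ge0 .
\end{equation}

Before turning to the proof, we note that Theorem~\ref{main} contains
Theorem~\ref{dubuc}. Let $p_0=0$, and remove from the Galton--Watson tree its
leftmost line of descent, which is the spine used in \cite{MO08}. The children
of spine vertices that are not themselves on the spine act as immigrants. Thus
$(Z_{n+1}-1,n\ge0)$ is a process with immigration in which $Y$ has the law of
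$X-1$, and for this process $q_0=p_1$ and $\cW=mW$. Parts (a) and (c) of
Theorem~\ref{main} now give the two parts of Theorem~\ref{dubuc}.

\section{Proof of Theorem \ref{main}: Lower bound}\label{lower}

We compare $\Phi$ at two points. This device is familiar from Tauberian theory
under dominated variation \cite{HS85}, where the ratio of the two values is
bounded. Here the ratio is $e^{u_n}$, which may be unbounded, and the factor
$u_n$ in $\eps_n$ compensates for it.

\begin{lemma}\label{lem:lower}
Let $A=2m/(m-1)$ and $c=(1-e^{-u_1})\Phi(1)>0$. For every $n\ge1$,
\[ \P(\cW\le A\eps_n)\ge c\,e^{-U_n}. \]
\end{lemma}

\begin{proof}
If $\cW>A\eps_n$, then $(m^n-m^{n-1})\cW>2u_n$. So in all cases
\[
 e^{-m^n\cW}\le\I_{\{\cW\le A\eps_n\}}+e^{-2u_n}e^{-m^{n-1}\cW}.
\]
Take expectations and use $\Phi(m^{n-1})=e^{u_n}\Phi(m^n)$ from \eqref{rec}:
\[
 \Phi(m^n)\le\P(\cW\le A\eps_n)+e^{-u_n}\Phi(m^n).
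\]
The lemma follows, since $u_n\ge u_1$ and $\Phi(m^n)=\Phi(1)e^{-U_n}$.
\end{proof}

\section{Proof of Theorem \ref{main}: Upper bound}\label{upper}

As in \cite{CLR14}, the upper bound comes from the exponential Chebyshev
inequality.

\begin{lemma}\label{lem:upper}
For every $n\ge1$,
\[ \P(\cW\le\eps_n)\le e^{-U_{n-1}}. \]
\end{lemma}

\begin{proof}
By Chebyshev's inequality and \eqref{rec},
\[
 \P(\cW\le\eps_n)\le e^{m^n\eps_n}\Phi(m^n)
 =e^{u_n}\Phi(1)e^{-U_n}\le e^{-U_{n-1}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}(a)--(d)}\label{rates}

It remains to find the size of $u_n$, which takes only standard estimates on
the iterates of $f$. In each case we will see that $\eps_n\to0$. We may
therefore let $N=N(\eps)$ be the first $n\ge1$ with $\eps_n\le\eps$. Every
$\eps_n$ is positive, so $N\to\infty$ as $\eps\to0^+$. For small $\eps$ we have
\begin{equation}\label{N}
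 \eps_N\le\eps<\eps_{N-1},
\end{equation}
and the two lemmas give
\begin{equation}\label{sandwich}
 \P(\cW\le A\eps)\ge c\,e^{-U_N},\qquad \P(\cW\le\eps)\le e^{-U_{N-2}} .
\end{equation}
The constant $A$ is harmless. Replacing $\eps$ by $\eps/A$ multiplies a power of
$\eps$ by a constant, and multiplies $|\log\eps|^2$ by $1+o(1)$. So it suffices
to estimate $U_N$ and $U_{N-2}$ in terms of $\eps$.

\begin{proof}[Proof of \textup{(a)} and \textup{(d)}]
In both cases $0<h(\rho)<1$, and in (a) we have $h(\rho)=h(0)=q_0$. Put
$a=|\log h(\rho)|$. The function $\log h$ has a bounded derivative on
$[\rho,s_0]$, so \eqref{geom} gives $u_n=a+O(\theta^n)$. Hence
\[
 U_n=an+O(1),\qquad \eps_n\asymp m^{-n}.
\]
By \eqref{N}, $m^{-N}\asymp\eps$. Thus
$e^{-U_N}\asymp e^{-U_{N-2}}\asymp e^{-aN}\asymp\eps^{a/\log m}$, and
\eqref{sandwich} gives the claim.
\end{proof}

In the remaining cases $\rho=0$, so $s_n\to0$ by \eqref{geom}. Moreover
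$K=\min\{k:q_k>0\}\ge1$ and $q_Ks^K\le h(s)\le s^K$ on $[0,1]$, whence
\begin{equation}\label{uK}
 u_n=K|\log s_n|+O(1).
\end{equation}

\begin{proof}[Proof of \textup{(b)}]
Since $s_{n+1}/s_n=f(s_n)/s_n\to p_1\in(0,1)$, we have
$\log s_n\sim n\log p_1$. By \eqref{uK}, $u_n\sim K|\log p_1|\,n$. Hence
\[
 U_n\sim\tfrac12K|\log p_1|\,n^2,\qquad \log\eps_n\sim-n\log m .
\]
By \eqref{N}, $N\sim|\log\eps|/\log m$. Thus
\[
 U_N\sim U_{N-2}\sim\frac{K|\log p_1|}{2(\log m)^2}\,|\log\eps|^2,
\]
and we conclude by taking logarithms in \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Here $p_\gamma s^\gamma\le f(s)\le s^\gamma$ on $[0,1]$. As $\gamma\ge2$, this
gives $p_\gamma s_{n+1}\ge(p_\gamma s_n)^\gamma$ and $s_{n+1}\le s_n^\gamma$.
By induction,
\[
 (p_\gamma s_0)^{\gamma^n}\le p_\gamma s_n\le s_n\le s_0^{\gamma^n}.
\]
By \eqref{uK}, $u_n\asymp\gamma^n$. Hence
\[
 U_n\asymp\gamma^n=m^{\beta n},\qquad
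 \eps_n\asymp(\gamma/m)^n=m^{-(1-\beta)n}.
\]
By \eqref{N}, $m^{-(1-\beta)N}\asymp\eps$. Thus
$U_N\asymp U_{N-2}\asymp\eps^{-\beta/(1-\beta)}$, and taking logarithms in
\eqref{sandwich} completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN72} Athreya, K.B. and Ney, P.E. (1972).
\emph{Branching Processes}. Springer.

\bibitem{BB93} Biggins, J.D. and Bingham, N.H. (1993).
Large deviations in the supercritical branching process.
\emph{Adv. in Appl. Probab.} \textbf{25} 757--772.

\bibitem{B88} Bingham, N.H. (1988).
On the limit of a supercritical branching process.
\emph{J. Appl. Probab.} \textbf{25A} 215--228.

\bibitem{CLR14} Chu, W., Li, W.V. and Ren, Y.-X. (2014).
Small value probabilities for supercritical branching processes with
immigration. \emph{Bernoulli} \textbf{20} 377--393. arXiv:1301.6840.

\bibitem{HS85} de Haan, L. and Stadtm\"uller, U. (1985).
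Dominated variation and related concepts and Tauberian theorems for Laplace
transforms. \emph{J. Math. Anal. Appl.} \textbf{108} 344--365.

\bibitem{D71a} Dubuc, S. (1971).
Probl\`emes relatifs \`a l'it\'eration de fonctions sugg\'er\'es par les
processus en cascade. \emph{Ann. Inst. Fourier} \textbf{21} 171--251.

\bibitem{D71b} Dubuc, S. (1971).
La densit\'e de la loi-limite d'un processus en cascade expansif.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{19} 281--290.

\bibitem{FW09} Fleischmann, K. and Wachtel, V. (2009).
On the left tail asymptotics for the limit law of supercritical Galton--Watson
processes in the B\"ottcher case.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{45} 201--225.

\bibitem{KS66} Kesten, H. and Stigum, B.P. (1966).
A limit theorem for multidimensional Galton--Watson processes.
\emph{Ann. Math. Statist.} \textbf{37} 1211--1223.

\bibitem{Ku25} Kutsenko, A.A. (2025).
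Complete left-tail asymptotic for branching processes with immigration.
arXiv:2506.03823.

\bibitem{LS01} Li, W.V. and Shao, Q.-M. (2001).
Gaussian processes: Inequalities, small ball probabilities and applications.
In \emph{Handbook of Statistics} \textbf{19} 533--597. North-Holland.

\bibitem{MO08} M\"orters, P. and Ortgiese, M. (2008).
Small value probabilities via the branching tree heuristic.
\emph{Bernoulli} \textbf{14} 277--299.

\bibitem{S70} Seneta, E. (1970).
On the supercritical Galton--Watson process with immigration.
\emph{Math. Biosci.} \textbf{7} 9--14.

\bibitem{Si18} Sidorova, N. (2018).
Small deviations of a Galton--Watson process with immigration.
\emph{Bernoulli} \textbf{24} 3494--3521.

\end{thebibliography}
\end{document}
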